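\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ol}{\overline}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Nb}{\overline{\mathcal{N}}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\const}{\mathrm{const}}
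\newcommand{\Perf}{\mathrm{Perf}}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Derived adjunctions without the Quillen condition]{Derived adjunctions of model $\infty$-categories without the Quillen condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We replace the Quillen condition in the derived adjunction theorem for model $\infty$-categories by a necessary and sufficient one. If a left adjoint preserves cofibrant objects and has a left derived functor, then the derived functor has a right adjoint after idempotent completion if and only if it is right exact. No completion is needed for cocomplete model $\infty$-categories. We show that neither the hypothesis on cofibrant objects nor the completion can be omitted in general. In the same way we remove the pushout product axiom from the corresponding theorems for multivariable adjunctions and for monoidal and enriched structures, over an arbitrary $\infty$-operad.
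\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Deriving adjunctions that are not Quillen}

Let $F:\M\rightleftarrows\N:G$ be an adjunction between model $\infty$-categories, and write $\Mb$ and $\Nb$ for their localizations. Mazel-Gee \cite{MG2} proves that if the adjunction is Quillen, then it induces an adjunction $\LL F:\Mb\rightleftarrows\Nb:\RR G$. He also proves analogous results for two-variable Quillen adjunctions and for monoidal and enriched model structures.

Later generalizations assume instead that both $F$ and $G$ have absolute derived functors. In practice one checks this by finding, for each of the two functors, resolutions on which it preserves weak equivalences. In this paper we assume nothing about $G$, and we determine when its derived functor exists.

\begin{thm*}[\ref{main}]
Suppose that $F$ preserves cofibrant objects and weak equivalences between them. Then $\LL F$ has a right adjoint after idempotent completion \textbf{if and only if} it preserves pushouts. This adjoint is the absolute right derived functor of $G$, and its value at a fibrant object $y$ is a retract of $Gy$. If $\M$ is cocomplete, then no completion is needed.
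\end{thm*}

There is also a symmetric version, in which neither functor is asked to preserve any weak equivalences. Call the adjunction \emph{almost Quillen} if $F$ preserves cofibrant objects and takes pushouts of cofibrant objects along cofibrations to homotopy pushouts, and $G$ satisfies the dual conditions.

\begin{thm*}[\ref{almost}]
An \textbf{almost Quillen adjunction} induces a canonical adjunction between the idempotent completions of the localizations.
\end{thm*}

One would like the first theorem to hold for every left adjoint that has a derived functor, and with no completion. Both of these hopes are false, and we can say exactly how they fail.

\begin{thm*}[\ref{converse}]
Let $\C$ and $\D$ be finitely bicomplete $\infty$-categories. Every right exact functor $\C\to\D$ is the derived functor of a left adjoint between model $\infty$-categories. That left adjoint can be chosen to preserve cofibrant objects exactly when the functor has a right adjoint after idempotent completion. Moreover, every adjunction between the idempotent completions of $\C$ and $\D$ comes from an almost Quillen adjunction.
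\end{thm*}

The hypothesis on cofibrant objects is already needed for topological spaces (Example \ref{strom}). In the stable case, the obstruction to omitting the completion is a homomorphism of Grothendieck groups (Corollary \ref{stable}). Finally, the method applies in several variables.

\begin{thm*}[\ref{multi} and \ref{operadic}]
Suppose that a \textbf{multivariable left adjoint} preserves cofibrant objects and weak equivalences between them. Then its derived functor is a multivariable left adjoint after idempotent completion if and only if it is right exact in each variable. For any $\infty$-operad $\cO$, the same criterion decides whether the localization of a closed \textbf{$\cO$-monoidal structure} with such operations, satisfying a unit axiom, is again closed after idempotent completion.
\end{thm*}

\begin{rem}
For homotopy categories, the derived adjunction theorem is due to Quillen \cite{Q}. It was extended to deformable adjunctions in \cite{DHKS} and to absolute derived functors by Maltsiniotis \cite{Mal}. For $\infty$-categorical localizations, the Quillen case is in \cite{Hin16,MG2}. The most general versions we know are those of Cisinski \cite[\S 7.5]{Cis} and Hinich \cite{Hin20}, which assume that both derived functors exist. Rodr\'iguez Gonz\'alez \cite{RG} observed, for 1-categories, that when $\LL F$ exists, the existence of $\RR G$ is equivalent to that of a right adjoint of $\LL F$. We recall these formal facts in Proposition \ref{formal}.

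Our contribution is to produce that adjoint from exactness. This cannot in general be done by resolving: in Example \ref{noresolution}, $\RR G(y)$ is not equivalent to $G(y')$ for any $y'$ weakly equivalent to $y$.
\end{rem}

\begin{rem}
The main step, Lemma \ref{flat}, is a nonadditive form of the fact that finitely presented flat modules are projective. Its relatives are Freyd's adjoint functor theorem, Neeman's construction of adjoints from precovers in idempotent complete triangulated categories \cite[\S 1]{Nee}, and the adjoint functor theorems of Nguyen--Raptis--Schrade \cite{NRS}. One step of its proof is borrowed from \cite[Proposition 2.2.2]{NRS}.

When $\M$ is cocomplete and the localizations are locally small, the existence of the adjoint in our first theorem can also be deduced from \cite[Theorem 3.2.5]{NRS}, by using $Gy$ as a solution set. Model $\infty$-categories are only required to be finitely bicomplete, and in that generality this argument is unavailable and the conclusion is different.
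\end{rem}

\subsection{Conventions}\label{conventions}

A \emph{model $\infty$-category} \cite[Definition 1.1]{MG1} is a finitely bicomplete $\infty$-category with wide subcategories of weak equivalences, cofibrations and fibrations that satisfy the two-out-of-three, retract, lifting and factorization axioms. Factorizations need not be functorial. We write $\M^c$ for the full subcategory of cofibrant objects, and $\gamma:\M\to\Mb$ for any localization functor.

We work in a universe in which all $\infty$-categories under discussion are small; the word ``cocomplete'' refers to a smaller universe. We write $\cS$ for spaces, $\cP(\C)$ for presheaves of spaces, and $h_c$ for the presheaf represented by $c$. For a functor $u$, we write $u_!$ for the left adjoint of restriction $u^*$. A functor is \emph{right exact} if it preserves finite colimits. A presheaf is \emph{left exact} if it takes finite colimits to limits.

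The idempotent completion $\C^\natural\subset\cP(\C)$ consists of the retracts of representables. Its formation commutes with opposites and finite products, and $\cP(\C^\natural)\simeq\cP(\C)$. If $\C$ has finite limits or finite colimits, then so does $\C^\natural$, and the inclusion preserves them. See \cite[\S\S 5.1.4, 5.4.2]{HTT}.

We use the following known results.
\begin{enumerate}
\item[(F1)] A map $X\to Y$ of simplicial spaces whose relative matching maps $X_n\to M_nX\times_{M_nY}Y_n$ are surjective on $\pi_0$ for all $n\geq0$ induces an equivalence on geometric realizations \cite[\S\S 0.1, 4]{MG1}.
\item[(F2)] Simplicial objects in a model $\infty$-category have a Reedy model structure, whose factorizations are built degree by degree \cite[\S 1.3]{MG2}. A functor that inverts acyclic cofibrations between cofibrant objects inverts all weak equivalences between them (Brown's lemma, \cite[Lemma 3.5]{MG2}).
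\item[(F3)] Let $\E$ be an \emph{$\infty$-category of cofibrant objects}. This means that $\E$ has an initial object, weak equivalences satisfying two-out-of-three, and a subcategory of cofibrations, such that all objects are cofibrant, (acyclic) cofibrations have pushouts which are again (acyclic) cofibrations, and every map is a cofibration followed by a weak equivalence. Then $\ol\E$ has finite colimits, and $\gamma$ preserves the initial object and pushouts along cofibrations \cite[dual of Proposition 7.5.6]{Cis}.
\item[(F4)] Localization functors are cofinal, and localization commutes with finite products \cite[\S 7.1]{Cis}. The localization of a cocomplete model $\infty$-category is cocomplete \cite[\S 7.7]{Cis}, hence idempotent complete.
\end{enumerate}
Since $\ol{\M^c}\simeq\Mb$ (\cite[Corollary 3.4]{MG2}, or Lemma \ref{resolve}), fact (F3) and its dual show that $\Mb$ is finitely bicomplete.

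\subsection{Outline}

\begin{itemize}
\item In \S\ref{sec:statements}, we recall derived functors and state the main results.
\item In \S\ref{sec:lemmas}, we prove four lemmas about presheaves.
\item In \S\ref{sec:proofs}, we deduce the main results.
\item In \S\ref{sec:converse}, we prove their converses and give counterexamples.
\item In \S\ref{sec:multi}, we treat multivariable adjunctions.
\item In \S\ref{sec:operadic}, we treat $\cO$-monoidal structures, including enrichments.
\end{itemize}

\section{Derived adjunctions and almost Quillen adjunctions}\label{sec:statements}

Throughout this section, $F:\M\rightleftarrows\N:G$ is an adjunction between the underlying $\infty$-categories of two model $\infty$-categories.

\subsection{Derived correspondences}

\begin{defn}
A \emph{left derived functor} of a functor $\Phi:\M\to\D$ is an absolute right Kan extension of $\Phi$ along $\gamma$. We write $\LL F$ for the left derived functor of $\gamma F:\M\to\Nb$, if it exists. A left derived functor of the composite $\M\to\Nb\to\Nb^\natural$ is called a left derived functor of $F$ \emph{up to retracts}. Right derived functors are defined dually.
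\end{defn}

\begin{lem}\label{absolute}
A functor $\Phi:\M\to\D$ has a left derived functor if and only if, for each $x\in\Mb$, the functor
\[ d\longmapsto\big(\gamma_!\hom_\D(\Phi(-),d)\big)(x) \]
is corepresentable. It is then corepresented by $\LL\Phi(x)$.
\end{lem}

\begin{proof}
An absolute right Kan extension is preserved by each $\hom_\D(-,d):\D\to\cS^\op$. This gives necessity and the last assertion.

Conversely, the corepresenting objects define a functor $\Lambda:\Mb\to\D$ and a transformation $\Lambda\gamma\to\Phi$. The induced map $\gamma_!\Phi^*P\to\Lambda^*P$ is an equivalence for representable $P\in\cP(\D)$, and hence for all $P$ by passing to colimits. Given $\Psi:\D\to\E$ and $\Theta:\Mb\to\E$, apply this to the presheaves $\hom_\E(\Psi(-),e)$. The Yoneda lemma gives
\begin{align*}
\Nat(\Theta\gamma,\Psi\Phi)&\simeq\Nat\big(\hom(\Psi\Phi(-),-),\hom(\Theta\gamma(-),-)\big)\\
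&\simeq\Nat\big(\hom(\Psi\Lambda(-),-),\hom(\Theta(-),-)\big)\simeq\Nat(\Theta,\Psi\Lambda).\qedhere
\end{align*}
\end{proof}

\begin{defn}
The \emph{derived correspondence} $H:\Mb^\op\times\Nb\to\cS$ is the left Kan extension of $\hom_\N(F(-),-)\simeq\hom_\M(-,G(-))$ along $\gamma^\op\times\gamma$.
\end{defn}

Left Kan extension preserves corepresentable functors. So extending first in the second variable gives
\begin{equation}\label{H}
H(-,y)\simeq\gamma_!\hom_{\Nb}(\gamma F(-),y)\qquad(y\in\Nb),
\end{equation}
and there is a dual formula for $H(x,-)$. For $y\in\N$, applying $\gamma_!$ to the map $h_{Gy}\simeq\hom_\N(F(-),y)\to\hom_{\Nb}(\gamma F(-),\gamma y)$ gives a natural map
\[ \theta_y:h_{\gamma Gy}\longrightarrow H(-,\gamma y). \]
Lemma \ref{absolute} and its dual now yield the following, which is essentially known \cite{Mal,RG,Cis,Hin20}.

\begin{prop}\label{formal}
The functor $F$ has a left derived functor (resp.\ up to retracts) if and only if each $H(x,-)$ is corepresentable (resp.\ a retract of a corepresentable functor). In that case $H(x,y)\simeq\hom(\LL F(x),y)$. Dually, $G$ has a right derived functor (resp.\ up to retracts) if and only if each $H(-,y)$ is representable (resp.\ a retract of a representable). In that case $H(x,y)\simeq\hom(x,\RR G(y))$. \qed
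\end{prop}

So if both derived functors exist, then they are adjoint, and we call $F\dashv G$ \emph{derivable}. If both exist up to retracts, then the unique extension of $H$ to the idempotent completions is representable in each variable. It therefore defines an adjunction $\Mb^\natural\rightleftarrows\Nb^\natural$. In either case we speak of the \emph{derived adjunction}. The map $\theta_y$ is then the structure map $\gamma Gy\to\RR G(\gamma y)$.

\subsection{The derived adjunction theorems}

\begin{defn}
A \emph{path object} of a fibrant object $y\in\N$ is a Reedy fibrant simplicial object $y_\bullet$ with a levelwise weak equivalence $\const(y)\to y_\bullet$ which is the identity in degree $0$. These exist by (F2).

We call $F$ \emph{excisive} if $\gamma F$ preserves every pushout of a span $b\leftarrow a\to c$ of cofibrant objects in which $a\to b$ is a cofibration. We call $F\dashv G$ \emph{almost Quillen} if $F$ is excisive and preserves cofibrant objects, and $G$ satisfies the dual conditions.
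\end{defn}

Our results rest on the following description of $H$.

\begin{thm}\label{represent}
Suppose that $F$ preserves cofibrant objects. Let $y\in\N$ be fibrant, with path object $y_\bullet$. Then
\[ H(-,\gamma y)\simeq|h_{\gamma Gy_\bullet}|\qquad\text{in }\cP(\Mb), \]
and the following are equivalent:
\begin{enumerate}
\item $H(-,\gamma y)$ is left exact;
\item $\theta_y$ has a section;
\item $H(-,\gamma y)$ is a retract of a representable presheaf.
\end{enumerate}
If they hold and the degeneracy $Gy_0\to Gy_1$ is a weak equivalence, then $\theta_y$ is an equivalence.
\end{thm}

\begin{thm}\label{main}
Suppose that $F$ preserves cofibrant objects and has a left derived functor. Then the following are equivalent:
\begin{enumerate}
\item $\LL F$ is right exact;
\item $(\LL F)^\natural:\Mb^\natural\to\Nb^\natural$ has a right adjoint;
\item $G$ has a right derived functor up to retracts.
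\end{enumerate}
If $F$ preserves weak equivalences between cofibrant objects, then $\LL F$ exists and preserves the initial object, and these conditions are also equivalent to:
\begin{enumerate}
\item[(4)] $F$ is excisive.
\end{enumerate}
When (1)--(3) hold, the right adjoint extends $\RR G$. For fibrant $y$, the object $\RR G(\gamma y)$ is the colimit of $\gamma Gy_\bullet$ and a retract of $\gamma Gy$. Moreover, $F\dashv G$ is then derivable in each of the following cases:
\begin{enumerate}
\item[(a)] $\Mb$ is idempotent complete, for instance because $\M$ is cocomplete;
\item[(b)] every fibrant $y$ has a path object for which $Gy_0\to Gy_1$ is a weak equivalence.
\end{enumerate}
\end{thm}

\begin{thm}\label{almost}
If $F\dashv G$ is almost Quillen, then both functors have derived functors up to retracts, and these form an adjunction $\Mb^\natural\rightleftarrows\Nb^\natural$. For cofibrant $x$ and fibrant $y$, the objects $\LL F(\gamma x)$ and $\RR G(\gamma y)$ are retracts of $\gamma Fx$ and $\gamma Gy$.
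\end{thm}

\begin{rem}\label{quillen}
A Quillen adjunction is almost Quillen by (F3). By Brown's lemma and its dual, it also satisfies the hypotheses of Theorem \ref{main}, including (b). Thus we recover \cite[Theorem 1.1]{MG2}.
\end{rem}

\begin{cor}\label{stable}
Suppose that $\Mb$ and $\Nb$ are stable, and that $F$ preserves cofibrant objects and weak equivalences between them. Then $F\dashv G$ is derivable if and only if the canonical map $\Sigma\circ\LL F\to\LL F\circ\Sigma$ is an equivalence and the resulting homomorphism
\[ \omega:K_0(\Nb)\longrightarrow K_0(\Mb^\natural)/K_0(\Mb),\qquad[y]\longmapsto[\RR G(y)], \]
is zero.
\end{cor}

\section{Resolutions and left exact presheaves}\label{sec:lemmas}

\subsection{Resolutions}

The first two lemmas are forms of standard facts; compare \cite[\S 3]{MG2}, \cite{MG3} and \cite[Chapter 7]{Cis}. We prove them because we need them as statements about natural maps of presheaves.

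\begin{lem}\label{resolve}
Let $\M$ be a model $\infty$-category.
\begin{enumerate}
\item The functor $\gamma_!:\cP(\M)\to\cP(\Mb)$ inverts every map which is an equivalence at all cofibrant objects.
\item For every full subcategory $\A\subset\M$ containing $\M^c$, the functor $\ol\A\to\Mb$ is an equivalence.
\item If $P\in\cP(\M)$ inverts weak equivalences between cofibrant objects, then $P\to\gamma^*\gamma_!P$ is an equivalence at cofibrant objects.
\item If $\Phi:\M\to\D$ inverts weak equivalences between cofibrant objects, then $\LL\Phi$ exists, and $\LL\Phi(\gamma x)\to\Phi(x)$ is an equivalence for cofibrant $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $i:\M^c\to\M$ be the inclusion. For $z\in\M$, choose a Reedy acyclic fibration $c_\bullet\to\const(z)$ with Reedy cofibrant source. We may take $c_0\to z$ to be any given acyclic fibration with cofibrant source. Each $c_n$ is cofibrant, and each $c_n\to z$ is a weak equivalence. For cofibrant $a$, the lifting axiom shows that (F1) applies to $\hom(a,c_\bullet)\to\const(\hom(a,z))$. Hence
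\begin{equation}\label{res}
i^*h_z\simeq|h_{c_\bullet}|\qquad\text{in }\cP(\M^c).
\end{equation}

(1) It suffices to show that $\gamma_!$ inverts the counit $i_!i^*P\to P$. Both sides preserve colimits in $P$, so we may take $P=h_z$. By \eqref{res}, the map in question is then $|h_{\gamma c_\bullet}|\to h_{\gamma z}$. This is an equivalence because each $\gamma c_n\to\gamma z$ is one and $\Delta^\op$ is weakly contractible.

(2) It suffices to show that $j:\ol{\M^c}\to\ol\A$ is an equivalence for every such $\A$, including $\M$ itself. Write $\gamma_c$ and $\gamma_\A$ for the localizations of $\M^c$ and $\A$, and put $Q(z)=(\gamma_c)_!i^*h_z$. By \eqref{res}, this presheaf is represented by $\gamma_cc_0$. So $Q$ is a functor $\M\to\ol{\M^c}$ which extends $\gamma_c$ and inverts acyclic fibrations with cofibrant source.

Given a weak equivalence $z\to z'$, choose such fibrations $c\to z$ and $c'\to z'$. A lift $c\to c'$ is a weak equivalence, so $Q$ inverts $z\to z'$. Therefore $Q|_\A$ descends to a left inverse of $j$. Finally, the counit for the inclusion $\M^c\subset\A$ induces a natural map $jQ(a)\to\gamma_\A(a)$. It is represented by $c_0\to a$, so it is an equivalence.

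(3) By (2), the functor $\gamma i$ is a localization. Hence $i^*P\to(\gamma i)^*(\gamma i)_!i^*P$ is an equivalence. By the proof of (1), so is $(\gamma i)_!i^*P\to\gamma_!P$.

(4) Apply (3) to the presheaves $\hom_\D(\Phi(-),d)$, and use Lemma \ref{absolute}.
\end{proof}

\begin{lem}\label{path}
Let $y_\bullet$ be a path object of a fibrant object $y\in\N$. For every cofibrant $a\in\N$, the natural map
\[ |\hom_\N(a,y_\bullet)|\longrightarrow|\hom_{\Nb}(\gamma a,\gamma y_\bullet)|\simeq\hom_{\Nb}(\gamma a,\gamma y) \]
is an equivalence.
\end{lem}

\begin{proof}
This is the map $P\to\gamma^*\gamma_!P$ for $P=|h_{y_\bullet}|$. If $a\to b$ is an acyclic cofibration, then (F1) applies to $\hom(b,y_\bullet)\to\hom(a,y_\bullet)$, because the matching maps of $y_\bullet$ are fibrations. So $P$ inverts acyclic cofibrations. Now use Brown's lemma and Lemma \ref{resolve}(3).
\end{proof}

\subsection{Left exact presheaves}

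We use the following observation twice. Let $\J\to\C$ be the right fibration of elements of a presheaf $X$, and consider a diagram in $\J$. Suppose that its image in $\C$ has a colimit which $X$ takes to a limit. Then this colimit lifts to a colimit in $\J$, because the mapping spaces of $\J$ are the fibers of the evaluation maps $\hom_\C(c,c')\to X(c)$.

\begin{lem}\label{excisive}
Let $P\in\cP(\M)$. Suppose that $P(\varnothing)$ is contractible, and that $P$ takes pushouts of cofibrant objects along cofibrations to pullbacks. Then $\gamma_!P$ is left exact.
\end{lem}

\begin{proof}
Let $\E$ be the $\infty$-category of elements of $P|_{\M^c}$. Call a map of $\E$ a weak equivalence or a cofibration if its image in $\M^c$ is one. By the observation above, $\E$ has an initial object and pushouts along cofibrations, computed in $\M^c$. Factorizations lift to $\E$ because $\E\to\M^c$ is a right fibration. So (F3) applies. It shows that $\ol\E$ has finite colimits, and in particular is filtered.

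By Lemma \ref{resolve}(1), we have $\gamma_!P\simeq\colim_{(c,\xi)\in\E}h_{\gamma c}$. This diagram factors through the cofinal functor $\E\to\ol\E$. Thus $\gamma_!P$ is a filtered colimit of representables, and so it is left exact.
\end{proof}

\begin{lem}\label{flat}
Let $\C$ have finite colimits, and let $z_\bullet$ be a simplicial object of $\C$ such that $X=|h_{z_\bullet}|\in\cP(\C)$ is left exact. Then $h_{z_0}\to X$ has a section. If the degeneracy $z_0\to z_1$ is an equivalence, then $h_{z_0}\to X$ is an equivalence.
\end{lem}

\begin{proof}
The $\infty$-category $\J$ of elements of $X$ has finite colimits, and $\cP(\J)\simeq\cP(\C)_{/X}$. The object $z_\bullet$ lifts to $\J$, and $|h_{z_\bullet}|$ is terminal in $\cP(\J)$. From now on we work in $\J$, and we must construct a map $*\to h_{z_0}$.

For each $j\in\J$, the space $|\hom(j,z_\bullet)|$ is contractible. So the coequalizer of
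\[ d_0,d_1:\pi_0\hom(j,z_1)\rightrightarrows\pi_0\hom(j,z_0) \]
is a point. In particular, every object of $\J$ maps to $z_0$. Let $q:z_0\to z$ be a coequalizer of $d_0,d_1:z_1\rightrightarrows z_0$. Choose a map $r:z\to z_0$, and put $e=rq$. Then $ed_0\simeq ed_1$, and therefore
\begin{equation}\label{e}
eu\simeq ev\qquad\text{for all }j\in\J\text{ and all }u,v:j\to z_0.
\end{equation}

Consider the telescope
\[ T=\colim\big(h_{z_0}\xrightarrow{e}h_{z_0}\xrightarrow{e}\cdots\big)\in\cP(\J). \]
By \eqref{e}, every $T(j)$ is nonempty and connected. Being a filtered colimit of representables, $T$ is left exact. Write $S^n\otimes j$ for the colimit of the constant diagram at $j$ indexed by the sphere $S^n$. Then
\[ \hom_\cS(S^n,T(j))\simeq T(S^n\otimes j) \]
is connected for every $n\geq1$. Hence $\pi_nT(j)$ is a single orbit of $\pi_1T(j)$. This orbit contains the neutral element, which is fixed, so $\pi_nT(j)$ is trivial. Thus $T\simeq*$.

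A map $T\to h_{z_0}$ is given by maps $u_k:z_0\to z_0$ together with homotopies $u_{k+1}e\simeq u_k$. No further coherence is needed, since the indexing category is free on a graph. By \eqref{e} we have $ee\simeq e$, so we may take $u_k=e$ for all $k$. This gives the section.

If $z_0\to z_1$ is an equivalence, then $d_0\simeq d_1$ in $\J$. So \eqref{e} holds with $e=\id$, and the argument above shows that $h_{z_0}\simeq T\simeq*$.
\end{proof}

\section{The proofs of Theorems \ref{represent}, \ref{main} and \ref{almost}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{represent}]
Consider the following map in $\cP(\M)$:
\begin{equation}\label{key}
|h_{Gy_\bullet}|\simeq|\hom_\N(F(-),y_\bullet)|\longrightarrow\hom_{\Nb}(\gamma F(-),\gamma y).
\end{equation}
Since $F$ preserves cofibrant objects, Lemma \ref{path} shows that it is an equivalence at cofibrant objects. By Lemma \ref{resolve}(1), it is inverted by $\gamma_!$. In view of \eqref{H}, we obtain $|h_{\gamma Gy_\bullet}|\simeq H(-,\gamma y)$. The restriction of this equivalence to degree $0$ is $\theta_y$.

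Lemma \ref{flat} now gives (1)$\Rightarrow$(2) and the last assertion. The implication (2)$\Rightarrow$(3) is immediate. Finally, (3)$\Rightarrow$(1) holds because retracts of left exact presheaves are left exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{formal}, we have $H(-,y)\simeq\hom(\LL F(-),y)$. So (1) says that all the presheaves $H(-,y)$ are left exact. Each of (2) and (3) says that they are all retracts of representables. Every object of $\Nb$ is represented by a fibrant object, so Theorem \ref{represent} shows that (1), (2) and (3) are equivalent. It also gives the description of $\RR G(\gamma y)$. In case (a), retracts of representables are representable. In case (b), each $\theta_y$ is an equivalence.

Now suppose that $F$ preserves weak equivalences between cofibrant objects. By Lemma \ref{resolve}(4), $\LL F$ exists and $\LL F\circ\gamma\simeq\gamma F$ on $\M^c$. So (F3) shows that $\LL F$ preserves the initial object and that (1) implies (4). Conversely, if $F$ is excisive, then Lemma \ref{excisive} applies to $\hom_{\Nb}(\gamma F(-),y)$. By \eqref{H}, the presheaf $H(-,y)$ is left exact, which is (1).
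\end{proof}

\begin{proof}[Proof of Theorem \ref{almost}]
Since $F$ is excisive and preserves the initial object, Lemma \ref{excisive} and \eqref{H} show that each $H(-,y)$ is left exact. By Theorem \ref{represent}, $H(-,\gamma y)$ is a retract of $h_{\gamma Gy}$ for fibrant $y$. The same argument applied to $G^\op\dashv F^\op$ shows that $H(\gamma x,-)$ is a retract of $\hom(\gamma Fx,-)$ for cofibrant $x$. Now apply Proposition \ref{formal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stable}]
A functor between stable $\infty$-categories that preserves zero objects is exact if and only if it commutes with suspension via the canonical map \cite[Proposition 1.4.2.13]{HA}. So the first condition is necessary. If it holds, then Theorem \ref{main} provides an exact functor $\RR G:\Nb\to\Mb^\natural$, and $\omega$ is defined. By Thomason's classification of dense subcategories \cite[Theorem 2.1]{Tho}, an object of $\Mb^\natural$ lies in $\Mb$ if and only if its class lies in the subgroup $K_0(\Mb)$. Thus $\RR G$ lands in $\Mb$ if and only if $\omega=0$.
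\end{proof}

\begin{rem}
Preservation of cofibrant objects was used only to see that $\gamma_!$ inverts \eqref{key}. It can be replaced by the existence of a functor $Q:\M\to\M$ and a natural weak equivalence $Q\to\id$ such that every $FQx$ is cofibrant. Indeed, $Q^*$ then inverts \eqref{key}. For any presheaf $Z$ that inverts weak equivalences, the composite
\[ \hom(P,Z)\to\hom(Q^*P,Q^*Z)\simeq\hom(Q^*P,Z)\to\hom(P,Z) \]
is the identity, naturally in $P$. So $\gamma_!$ inverts every map that $Q^*$ inverts.
\end{rem}

\section{Converses and counterexamples}\label{sec:converse}

\subsection{Which functors are derived functors}

The derived functors of left Quillen functors are exactly the left adjoints between finitely bicomplete $\infty$-categories, as one sees by using trivial model structures. Here is the corresponding statement for our hypotheses.

\begin{thm}\label{converse}
Let $\C$ and $\D$ be finitely bicomplete $\infty$-categories.
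\begin{enumerate}
\item Every right exact functor $f:\C\to\D$ is equivalent to $\LL F$ for some left adjoint $F$ between model $\infty$-categories which preserves all weak equivalences.
\item One can choose $F$ to preserve cofibrant objects as well if and only if $f^\natural$ has a right adjoint.
\item Every adjunction $\C^\natural\rightleftarrows\D^\natural$ is the derived adjunction of an almost Quillen adjunction between model $\infty$-categories with localizations $\C$ and $\D$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $f:\C\to\D^\natural$ be any right exact functor. Let $\E$ be the $\infty$-category of triples $(c,d,fc\to d)$ with $c\in\C$ and $d\in\D$, with projections $p:\E\to\C$ and $q:\E\to\D$. We suppress the structure map, so that
\begin{equation}\label{comma}
\hom_\E((a,e),(c,d))\simeq\hom(a,c)\times_{\hom(fa,d)}\hom(e,d).
\end{equation}
This formula shows that $\E$ has finite limits and colimits, computed componentwise. Take the weak equivalences of $\E$ to be the maps inverted by $q$. The functor $q$ has the fully faithful left adjoint $d\mapsto(\varnothing,d)$, so it identifies $\ol\E$ with $\D$.

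If $f$ lands in $\D$, then $F(c)=(c,fc)$ defines a left adjoint of $p$. Give $\C$ the trivial model structure. Then $F$ preserves weak equivalences, and $\LL F\simeq qF\simeq f$. It remains to find suitable model structures on $\E$.

(1) Let every map be a fibration, and let the cofibrations be the maps inverted by $p$. Then the acyclic cofibrations are the equivalences. Any map factors as $(c,d)\to(c,d')\to(c',d')$, a cofibration followed by an acyclic fibration. By \eqref{comma}, lifts of cofibrations against acyclic fibrations exist uniquely. The other axioms are clear.

(2) Necessity is Theorem \ref{main}. For sufficiency, let $g$ be right adjoint to the extension $f^\natural:\C^\natural\to\D^\natural$. We construct a model structure on $\E$ in which every object is cofibrant. This construction does not require $f$ to land in $\D$.

Regard $\E$ as a full subcategory of the $\infty$-category $\E'$ of triples $(c,d,c\to gd)$ with $c\in\C^\natural$ and $d\in\D^\natural$. A map $r:(c,d)\to(c',d')$ determines a map
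\[ \hat r:c\longrightarrow\hat c:=c'\times_{gd'}gd\qquad\text{in }\C^\natural. \]
Call $r$ a fibration if $\hat r$ has a section. Call $r$ a cofibration if $p(r)$ has the left lifting property against all maps of $\C^\natural$ that have a section. Both classes contain the equivalences and are closed under composition and retracts. Every coproduct inclusion $c\to c\sqcup t$ has the stated lifting property. In particular, every object is cofibrant.

For the lifting axiom, factor a fibration $r$ in $\E'$ as
\[ (c,d)\longrightarrow(\hat c,d)\longrightarrow(c',d'). \]
By \eqref{comma}, the second map is $q$-cartesian and the first is $p$-cartesian. So a lifting problem of a cofibration $i$ against $r$ can be solved in two steps. One first lifts $q(i)$ against $q(r)$, which is possible if $i$ or $r$ is a weak equivalence. One then lifts $p(i)$ against $\hat r$, which is possible by definition.

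For the factorization axiom, let $r$ be arbitrary. Choose $t\in\C$ and a map $t\to\hat c$ with a section. Then
\[ (c,d)\to(c\sqcup t,d)\to(c',d')\qquad\text{and}\qquad(c,d)\to(c\sqcup c',d')\to(c',d') \]
are the required factorizations. The first is an acyclic cofibration followed by a fibration, and the second is a cofibration followed by an acyclic fibration.

(3) Write the adjunction as $f^\natural\dashv g$, and let $\N$ be $\E$ with the model structure just constructed. The dual construction gives a second model structure $\M$ on $\E$, in which all objects are fibrant and whose localization is $p:\E\to\C$. The identity adjunction $\M\rightleftarrows\N$ is almost Quillen, because $q$ preserves pushouts and $p$ preserves pullbacks. By \eqref{H}, its derived correspondence is $H(-,d)\simeq p_!\hom(q(-),d)$.

Every object $(c,d)$ of $\E'$ is a retract of an object of $\E$. Indeed, write $c$ and $d$ as retracts of $c_1\in\C$ and $d_1\in\D$, and use the structure map $fc_1\to f^\natural c\to d\to d_1$. So we may compute $p_!$ on $\E'$. There $p$ has the left adjoint $s(c)=(c,f^\natural c)$, and hence $p_!\simeq s^*$. This gives $H(c,d)\simeq\hom(fc,d)$, naturally in both variables.
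\end{proof}

\subsection{Examples}

The first two examples involve only bicomplete model 1-categories.

\begin{ex}[Cofibrant objects]\label{strom}
Let $\M$ be the category of all topological spaces with Str{\o}m's model structure \cite{Str}, and let $\N$ be the same category with Quillen's. Take $F=G=\id$. Then $F$ preserves all weak equivalences and $G$ preserves fibrant objects. Coproducts, and pushouts along closed Hurewicz cofibrations, are homotopy colimits for both structures. So $\LL F$ preserves all small colimits.

Nevertheless, $\LL F$ has no right adjoint. This reflects the familiar failure of singular cohomology to be representable on all spaces, and here is a direct argument. Let $Y$ be the value of a right adjoint at the discrete space $\{0,1\}$. All objects of $\M$ are bifibrant. So there is a function $u:\pi_0Y\to\{0,1\}$ such that, for every space $X$, every function $\pi_0X\to\{0,1\}$ is pulled back from $u$ along a continuous map $X\to Y$.

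Choose an infinite regular cardinal $\kappa>|Y|$, and let $X$ be the ordinal $\kappa+1$ with the order topology. Its path components are points. So there is a continuous map $\phi:X\to Y$ with $u\phi(\kappa)=1$ and $u\phi(\alpha)=0$ for all $\alpha<\kappa$. Some value $y$ of $\phi$ is attained on an unbounded subset of $\kappa$. Then every neighborhood of $\phi(\kappa)$ contains $y$. Hence the function equal to $y$ on $[0,1)$ and to $\phi(\kappa)$ at $1$ is a path in $Y$, which is a contradiction.
\end{ex}

\begin{ex}[Exactness]
Let $\M=\N$ be the nonnegatively graded chain complexes over a field $k$, with the projective model structure. All objects are bifibrant. Put $F(X)=H_0(X)[0]$, with right adjoint $G(Y)=Y_0[0]$. Then $F$ preserves weak equivalences. On the homotopy category of graded vector spaces, it induces a functor which is its own right adjoint. However, $\LL F(\Sigma k)=0$ whereas $\Sigma\LL F(k)\neq0$, so $\LL F$ has no right adjoint. Thus exactness cannot be replaced by the existence of a derived adjunction on homotopy categories.
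\end{ex}

In the next two examples, $\Perf$ is the stable $\infty$-category of perfect complexes over a field, and $\chi$ is the Euler characteristic.

\begin{ex}[Idempotent completion]
Let $f:\C\to\Perf$ be the inclusion of the complexes with even $\chi$. Then $f^\natural$ is an equivalence but $f$ is not, so $f$ has no right adjoint. By Theorem \ref{converse}(2), $f$ is the derived functor of a left adjoint that preserves cofibrant objects and weak equivalences. Its obstruction $\omega$ is the surjection $\mathbb{Z}\to\mathbb{Z}/2$. We do not address whether such an obstruction can occur for finitely bicomplete model 1-categories.
\end{ex}

\begin{ex}[Resolutions]\label{noresolution}
Let $\M=\Perf$ with the trivial model structure. Let $\N\subset\Perf\times\Perf$ be the full stable subcategory of pairs $(a,b)$ with $\chi(a)=\chi(b)$. Call a map of $\N$ a weak equivalence if its second component is an equivalence. Call it a cofibration if its first component has a retraction, and a fibration if its first component has a section.

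Lifting problems are solved componentwise. A map $(a,b)\to(a',b')$ has the two required factorizations through objects $(a\oplus a'\oplus t,b'')$, where $b''$ is $b$ or $b'$ and $t$ is chosen to match the Euler characteristics. So $\N$ is a model $\infty$-category, and all its objects are bifibrant. The natural weak equivalences
\[ (a,b)\longleftarrow(a\oplus b\oplus\Sigma b,\,b)\longrightarrow(b,b) \]
show that the second projection identifies $\Nb$ with $\Perf$.

The functors $F(v)=(v,v)$ and $G(a,b)=a\oplus b$ form an almost Quillen adjunction. Both derived functors are the identity of $\Perf$. However, $\chi(G(a,b))=2\chi(b)$. So if $y=(a,b)$ has $\chi(b)\neq0$, then $\RR G(\gamma y)$ is not equivalent to $G(y')$ for any $y'$ weakly equivalent to $y$. In particular, no model structures with these weak equivalences make the adjunction Quillen. Taking the product with the opposite adjunction gives an almost Quillen adjunction in which neither derived functor can be computed by resolutions.
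\end{ex}

\section{Multivariable adjunctions}\label{sec:multi}

Let $\M_1,\dots,\M_n$ and $\N$ be model $\infty$-categories, with $n\geq1$. Let
\[ \otimes:\M_1\times\dots\times\M_n\longrightarrow\N \]
be a functor with a right adjoint in each variable. Denote these adjoints by $G_k:\prod_{l\neq k}\M_l^\op\times\N\to\M_k$.

\begin{thm}\label{multi}
Suppose that $\otimes$ takes tuples of cofibrant objects to cofibrant objects, and preserves weak equivalences between such tuples. Then it has a left derived functor $\otimes^\LL:\prod_l\Mb_l\to\Nb$, and the following are equivalent:
\begin{enumerate}
\item $\otimes^\LL$ preserves pushouts in each variable;
\item the extension of $\otimes^\LL$ to the idempotent completions has a right adjoint in each variable.
\end{enumerate}
In that case, the adjoints extend right derived functors $\RR G_k$, which exist up to retracts. For a tuple $x'=(x_l)_{l\neq k}$ of cofibrant objects and a fibrant object $y$, the object $\RR G_k(\gamma x',\gamma y)$ is a retract of $\gamma G_k(x',y)$. The functor $\RR G_k$ lands in $\Mb_k$ if $\M_k$ is cocomplete, or if each such $G_k(x',-)$ preserves weak equivalences between fibrant objects.
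\end{thm}

\begin{proof}
The derived functor exists by (F4) and Lemma \ref{resolve}(4), applied to the product model structure. It agrees with $\otimes$ on cofibrant tuples.

Fix $k$ and a cofibrant tuple $x'$. The resulting functor $F_{x'}:\M_k\to\N$ satisfies the hypotheses of Theorem \ref{main}, and $\LL F_{x'}$ is obtained from $\otimes^\LL$ by fixing $\gamma x'$. So (1) holds if and only if all the presheaves
\[ \hom_{\Nb}\big(\otimes^\LL(x_1,\dots,x_{k-1},-,x_{k+1},\dots,x_n),\,y\big)\in\cP(\Mb_k) \]
are retracts of representables. This property is inherited when the $x_l$ and $y$ are replaced by retracts, so it is equivalent to (2). Theorem \ref{main} also gives the last two assertions for the representing objects.

It remains to identify these objects with the values of $\RR G_k$. Consider the left Kan extension of
\[ \hom_\N(\otimes(x_1,\dots,x_n),y)\simeq\hom_{\M_k}(x_k,G_k(x',y)) \]
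along the product of all the localization functors. If we extend first in $y$, then Lemma \ref{absolute} identifies it with $\hom(\otimes^\LL(-),-)$. If we extend first in $x_k$, then the dual of Lemma \ref{absolute} shows that its representing objects form the right derived functor of $G_k$, up to retracts.
\end{proof}

For a two-variable Quillen adjunction, fixing a cofibrant object gives a Quillen adjunction in the other variable. By Remark \ref{quillen}, Theorem \ref{multi} therefore recovers the derived two-variable adjunction of \cite[Theorem 4.6]{MG2}.

\section{$\cO$-monoidal and enriched structures}\label{sec:operadic}

Let $\cO$ be an $\infty$-operad and let $\V$ be an $\cO$-monoidal $\infty$-category, regarded as an $\cO$-monoid in $\infty$-categories \cite[\S 2.4.2]{HA}. So each color $o$ has an $\infty$-category $\V_o$, and each operation $\varphi:(o_1,\dots,o_n)\to o$ gives a functor $\otimes_\varphi:\prod_l\V_{o_l}\to\V_o$. We call $\V$ \emph{closed} if every $\otimes_\varphi$ has a right adjoint in each variable.

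Suppose that each $\V_o$ has a model structure. Call an object of $\V_o$ \emph{admissible} if it is cofibrant or is equivalent to the value of a nullary operation. We consider two conditions on the operations of positive arity.
\begin{enumerate}
\item[(C)] Each $\otimes_\varphi$ takes cofibrant tuples to cofibrant objects, and preserves weak equivalences between cofibrant tuples.
\item[(U)] For each $\varphi$ and each admissible tuple $a$, there is a weak equivalence $c\to a$ from a cofibrant tuple such that $\otimes_\varphi(c)\to\otimes_\varphi(a)$ is a weak equivalence.
\end{enumerate}
The $\cO$-monoidal structure below is constructed by the usual method; compare \cite[\S 4.1.7]{HA} and \cite[\S 3]{Hin16}. The new point is the criterion for it to be closed.

\begin{thm}\label{operadic}
Suppose that $\V$ is closed and satisfies \textup{(C)} and \textup{(U)}. Then the localizations $\ol\V_o$ form a canonical $\cO$-monoidal $\infty$-category $\ol\V$, whose operations are the left derived functors $\otimes_\varphi^\LL$. Its idempotent completion is closed if and only if every $\otimes^\LL_\varphi$ preserves pushouts in each variable. In that case, $\ol\V$ itself is closed if each $\V_o$ is cocomplete, or if the operations are left Quillen in each variable when the other variables are cofibrant.
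\end{thm}

\begin{proof}
Let $\A_o\subset\V_o$ be the full subcategory of admissible objects. These subcategories are closed under the operations. Indeed, in $\otimes_\varphi(a)$ we may substitute nullary operations for the entries of $a$ that are not cofibrant. What remains is either a nullary operation, or an operation of positive arity evaluated at a cofibrant tuple.

Next, let $a\to a'$ be a weak equivalence of admissible tuples. Choose $c\to a$ and $c'\to a'$ as in (U), and choose an acyclic fibration $c''\to a'$ with cofibrant source. Lifting gives weak equivalences $c\to c''\leftarrow c'$ over $a'$, which $\otimes_\varphi$ preserves by (C). By two-out-of-three, $\otimes_\varphi$ takes first $c''\to a'$, then $c\to a'$, and finally $a\to a'$ to weak equivalences.

Thus the $\A_o$ form an $\cO$-monoid in relative $\infty$-categories. Localization preserves finite products, so the $\ol\A_o$ form an $\cO$-monoidal $\infty$-category. Lemma \ref{resolve}(2) identifies $\ol\A_o$ with $\ol\V_o$, and Lemma \ref{resolve}(4) identifies the operations with the $\otimes^\LL_\varphi$. Idempotent completion also preserves finite products. The remaining assertions follow by applying Theorem \ref{multi} to each operation.
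\end{proof}

\begin{ex}
Let $\cO$ be the associative operad, the commutative operad, or the operad for an algebra and a right module. In these cases, (U) follows from (C) and the unit axioms of \cite[Definitions 5.1 and 6.1]{MG2}. These axioms provide a cofibrant replacement $Q\mathbf{1}\to\mathbf{1}$ whose tensor product with any cofibrant object is a weak equivalence. To verify (U), replace each non-cofibrant unit in the tuple by $Q\mathbf{1}$, and then remove these factors one at a time. Each step is a weak equivalence by the unit axiom and (C). For the module operad, the two right adjoints of the derived action are the enrichment and the cotensoring.

The pushout product axiom implies (C), and it makes the operations left Quillen in each variable when the others are cofibrant. So Theorem \ref{operadic} contains \cite[Propositions 5.4, 5.6 and 6.7]{MG2}, and it covers the $\cO$-monoidal case left aside in \cite[Remark 5.8]{MG2}. For cocomplete model $\infty$-categories, it shows that the pushout product axiom in those results can be replaced by (C) together with the necessary condition that the derived products preserve pushouts in each variable.
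\end{ex}

\end{document}
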